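\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jt}{\langle t\rangle}

\begin{document}
\title{\Large\bf Long-time well-posedness of 3D inhomogeneous incompressible Euler equations with fast rotation and large density variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Fast rotation is known to extend the lifespan of a three-dimensional ideal fluid of constant density. We prove that it does so for variable density too. The initial density is any smooth positive function that is constant outside a ball, and the initial velocity is any divergence-free Schwartz field. For a large rotation rate $\Omega$, the classical solution exists up to the time $|\Omega|^{1/3}(\log|\Omega|)^{-3}$, with Sobolev bounds independent of $\Omega$. If an arbitrarily weak linear friction is added, the solution is global. To our knowledge, even a lower bound on the lifespan independent of $\Omega$ was not known for density variations of order one. The main tool is a uniform resolvent estimate for inertial waves in a medium of variable density.

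\vskip0.3cm
{\bf Key Words:} Inhomogeneous Euler system, Coriolis force, Lifespan, Time-decay estimates.

{\bf AMS Subject Classification:} 35Q31, 76B03, 76U05.

\section{Introduction}

This paper concerns the lifespan of classical solutions to the 3D inhomogeneous incompressible Euler system in a rotating frame:
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad (t,x)\in\R^+\times\R^3,\\
\rho(\partial_tu+u\cdot\nabla u+\Omega Ju+\alpha u)+\nabla\pi=0,\\
\dv u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\pi$. We write $Ju=e_3\times u=(-u_2,u_1,0)$, so that $\Omega\rho Ju$ is the Coriolis term. The constant $\alpha\in[0,1]$ is a friction coefficient, and the main case is $\alpha=0$. As in \cite{BF1,FG,Sb}, the centrifugal force is left out of the model.

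For constant density, the effect of a large $|\Omega|$ is well understood. Babin-Mahalov-Nicolaenko \cite{BMN} obtained long-time existence for periodic flows, and the viscous theory is presented in \cite{CDGG}. In $\R^3$, Dutrifoy \cite{Du} and Koh-Lee-Takada \cite{KLT} used the dispersion of inertial waves to show that the lifespan tends to infinity with $|\Omega|$. For localized data, Guo-Pausader-Widmayer \cite{GPW} proved global existence in the axisymmetric case, and Ren-Tian \cite{RT} removed the symmetry. These results use two facts: the Coriolis term drops out of every $H^s$ energy estimate, and the linear flow is an explicit Fourier multiplier.

Much less is known for variable density. Without rotation, local well-posedness goes back to Beir\~ao da Veiga-Valli \cite{BV}; see Danchin \cite{Da} for the whole space. Bravin-Fanelli \cite{BF2} obtained global solutions with friction under a smallness condition. The fast rotation limit was studied by Fanelli-Gallagher \cite{FG} for weak solutions of the 2D viscous system. Bravin-Fanelli \cite{BF1} extended this to thin domains, and they explain why a truly variable density is an obstacle in three dimensions. For the inviscid system, the closest work is that of Sbaiz \cite{Sb}, who treated two dimensions with $\rho_0-1=O(|\Omega|^{-1})$. Fujii-Watanabe \cite{FW} proved long-time existence for rotating compressible viscous flows at low Mach number, where the density is again close to a constant.

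When $\rho_0-1$ is of order one, both of the above facts fail. The pressure has size $|\Omega|$, so differentiating the momentum equation produces a commutator of size $|\Omega|\,|\nabla\rho|$. The direct energy method then gives an existence time that tends to zero as $|\Omega|\to\infty$. M\'etivier-Schochet \cite{MS} met a similar commutator in the low Mach number limit and avoided it by using time derivatives, which control space derivatives for acoustic waves. Inertial waves are generated by an operator of order zero, so their time derivatives give no spatial regularity.

Our starting point is an idea of Niu-Wang \cite{NW}, who studied the non-rotating Navier-Stokes system with density-dependent viscosity. They keep the large variable coefficient in the principal part, and control its transport by proving that $\|\nabla u\|_{L^1_tL^\infty}$ is \emph{small}. To do this they write $u=v+w$, where $v$ carries the data and solves a better understood system, and $w$ starts from zero. In \cite{NW} the smallness comes from small data and viscous decay. We have neither, and we obtain it from dispersion.

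We now describe the difficulties and the strategy. After a reflection in $x_1$ we may assume $\Omega>0$. Set
\begin{equation}\label{par}
\ep=\Omega^{-1},\qquad \ell=\log\Omega,\qquad\beta=\ep\alpha,\qquad T=\ep^{-4/3}\ell^{-3},\qquad L=\partial_t+\beta+J.
\end{equation}
Taking $\Omega t$ as the new time and rescaling the pressure, we turn \eqref{E} into
\begin{equation}\label{Es}
\partial_t\rho+\ep u\cdot\nabla\rho=0,\qquad \rho(Lu+\ep u\cdot\nabla u)+\nabla\pi=0,\qquad\dv u=0.
\end{equation}
The first approximation is the linear system with frozen density,
\begin{equation}\label{lin}
\rho_0Lv_0+\nabla p_0=0,\qquad\dv v_0=0,\qquad v_0|_{t=0}=u_0.
\end{equation}

The first difficulty is to show that a large inhomogeneity does not trap the waves in \eqref{lin}. For a fixed time frequency $\lambda\in\,]-1,1[$, the pressure solves Poincar\'e's equation \cite{Gr}, a wave equation in which $x_3$ plays the role of time. We use an energy estimate in this direction. It degenerates at the thresholds $\lambda=\pm1$, but a suitable choice of the energy makes the loss polynomial. At the thresholds we invert the equation explicitly by a horizontal Cauchy transform, and this removes the loss. We then pass from local to dispersive estimates by Duhamel's formula, in the manner of Rodnianski-Schlag \cite{RS}.

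The second difficulty is that these estimates lose derivatives, so they cannot be applied to $w$. We apply them only to build $v$, to a very high order in $\ep$, and treat $w$ by energy estimates that lose powers of $T$. This device is classical in geometric optics; see Gu\`es \cite{Gu}.

The third difficulty is that the energy estimates must not lose exponentially. The velocity error $w$ creates a density error of size $\ep t\,w$, which acts back on $w$ through the acceleration $A$ of the approximate solution. We close this loop by showing that $\ep\int_0^Tt\|A\|\,dt$ is small on the region where the density varies. This requirement determines the value of $T$ in \eqref{par}.

We always assume that, for some $R_0>0$,
\begin{equation}\label{H}
\rho_0\in C^\infty(\R^3),\quad\rho_0>0,\quad\rho_0(x)=1\ \text{ for }|x|\ge R_0,\qquad u_0\in\mathcal S(\R^3),\quad\dv u_0=0.
\end{equation}
Our main results are the following.

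\begin{Theorem}\label{T1}
Assume \eqref{H} and let $s\ge3$ be an integer. There exist $\Omega_0$ and $C$, depending only on $s$, $\rho_0$ and $u_0$, with the following property. For $|\Omega|\ge\Omega_0$ and $\alpha\in[0,1]$, system \eqref{E} has a unique solution with
$$
(\rho-1,u)\in C([0,T_\Omega];H^s),\qquad\nabla\pi\in C([0,T_\Omega];H^{s-1}),\qquad T_\Omega=\frac{|\Omega|^{1/3}}{(\log|\Omega|)^{3}}.
$$
It satisfies
\begin{equation}\label{B1}
\sup_{[0,T_\Omega]}\|u\|_{H^s}\le C,\qquad
\int_0^{T_\Omega}\|u\|_{W^{1,\infty}}\,dt+\sup_{[0,T_\Omega]}\|\rho-\rho_0\|_{H^s}\le C\,\frac{\log|\Omega|}{|\Omega|}.
\end{equation}
Moreover, if $u_{\rm lin}$ is the divergence-free solution of $\rho_0(\partial_t+\Omega J+\alpha)u_{\rm lin}+\nabla p=0$ with data $u_0$, then
\begin{equation}\label{B2}
\sup_{[0,T_\Omega]}\|u-u_{\rm lin}\|_{H^s}\le C\,\frac{(\log|\Omega|)^3}{|\Omega|}.
\end{equation}
\end{Theorem}

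\begin{Theorem}\label{T2}
Assume \eqref{H} and let $s\ge3$ be an integer. There exists $\Omega_1$, depending only on $s$, $\rho_0$ and $u_0$, such that if
$$
|\Omega|\ge\Omega_1\qquad\text{and}\qquad|\Omega|^{-1/3}(\log|\Omega|)^5\le\alpha\le1,
$$
then the solution of Theorem \ref{T1} is global, and \eqref{B1} holds with $[0,T_\Omega]$ replaced by $[0,\infty[$.
\end{Theorem}

\begin{Remark}
No condition is imposed on the size of $u_0$, of $\nabla\rho_0$, or of the ratio $\max\rho_0/\min\rho_0$. There is also no symmetry or non-trapping assumption. For each fixed $\alpha\in\,]0,1]$, Theorem \ref{T2} applies to all large $|\Omega|$.
\end{Remark}

\begin{Remark}
By scaling, Theorem \ref{T1} says that for $\Omega=1$, $\alpha=0$ and data $(\rho_0,\ep u_0)$, the lifespan is at least $\ep^{-4/3}|\log\ep|^{-3}$. The local theory without rotation gives only a time of order $\ep^{-1}$. We do not claim that the exponent is optimal. We leave open whether the solution is global for $\alpha=0$, as it is for constant density \cite{RT}.
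\end{Remark}

\textbf{Notations.} We write $x=(x_h,x_3)$ and $\jt=1+|t|$. The Leray projector is $\PP$, and $\QQ=I-\PP$. We set $B=\{|x|<R_0+2\}$, and $\cD$ is the space of smooth vector fields supported in $\{|x|\le R_0\}$, with the topology of $H^\infty=\bigcap_kH^k$. The product $a\cdot b$ is bilinear, also for complex vectors. We abbreviate $L^p(0,T;X)$ to $L^p_TX$, and $*$ denotes the convolution $\int_0^t$ in time. The norm of $H^s+W^{s,\infty}$ is $\|\cdot\|_*$. The constant in $\lesssim$ may depend on $\rho_0$, $u_0$ and the orders of differentiation and of approximation, but never on $\ep$, $\beta$, $t$ or the spectral parameter. The letter $d$ denotes an integer that depends only on the regularity index $k$ and may change from line to line. From now on $\ep$ is small and $t$ is the rescaled time of \eqref{Es}.

Section 2 contains the dispersive estimates for constant density and the resolvent estimates for variable density. Section 3 deals with the local theory. The two theorems are proved in Section 4.

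\section{Inertial waves and preliminary estimates}

\subsection{Basic facts on inertial waves}

Let $\omega=\xi/|\xi|$. For $y\perp\omega$, the projection of $e_3\times y$ onto $\omega^\perp$ is $\omega_3\,\omega\times y$. Hence
$$
S(t)\stackrel{\rm def}{=}e^{-t\PP J}\PP=\sum_\pm e^{\pm it\omega_3}P_\pm(\omega),\qquad P_\pm(\omega)y=\tfrac12\big(y-(\omega\cdot y)\omega\pm i\,\omega\times y\big),
$$
where we identify a Fourier multiplier with its symbol. We also set
$$
K(t)\stackrel{\rm def}{=}(\partial_t+J)S(t)=\QQ JS(t).
$$
We use the following dispersive estimate of Koh-Lee-Takada.

\begin{Lemma}\label{KLT}{\rm(\cite{KLT})}
For every $\psi\in C_c^\infty(\R^3\setminus\{0\})$ there is $C_\psi$ such that, for all $(t,x)\in\R\times\R^3$,
$$
\Big|\int_{\R^3}e^{ix\cdot\xi+it\xi_3/|\xi|}\psi(\xi)\,d\xi\Big|\le C_\psi\jt^{-1}.
$$
\end{Lemma}

\begin{Corollary}\label{Str}
Let $\mathcal U$ be $S$ or $K$. Then, for every $k\ge0$,
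\begin{align}
\|\mathcal U(t)\phi\|_{W^{k,\infty}}&\lesssim\jt^{-1}\|\phi\|_{W^{k+4,1}},\label{d1}\\
\|\mathcal U(\cdot)\phi\|_{L^2_TW^{k,\infty}}&\lesssim\ell^{1/2}\|\phi\|_{H^{k+2}},\label{d2}\\
\Big\|\int_0^T\mathcal U(-t)h(t)\,dt\Big\|_{H^k}&\lesssim\ell^{1/2}\|h\|_{L^2_TW^{k+2,1}}.\label{d3}
\end{align}
\end{Corollary}

\begin{proof}
Both operators are sums of multipliers $e^{\pm it\omega_3}m(\omega)$ with $m$ smooth on the sphere. The phase is homogeneous of degree zero. So, by Lemma \ref{KLT} and scaling, the part of $(1-\Delta)^{-2}e^{\pm it\omega_3}m(\omega)$ at frequency $2^j$ maps $L^1$ to $L^\infty$ with norm $\lesssim\jt^{-1}2^{3j}(1+2^j)^{-4}$. Summing over $j\in\mathbb Z$ gives \eqref{d1}. Since $\int_{-T}^T\jt^{-1}dt\lesssim\ell$, the $TT^*$ argument applied to $(1-\Delta)^{-1}e^{\pm it\omega_3}m(\omega)$ gives \eqref{d2} and \eqref{d3}.
\end{proof}

The operator $K$ decays faster on bounded sets, because its symbol vanishes at the poles.

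\begin{Lemma}\label{loc}
For $\phi\in\mathcal S(\R^3)$ and $k\ge0$,
$$
\|K(t)\phi\|_{H^k(B)}\lesssim\jt^{-2}\sup_{\xi\in\R^3,\,|\gamma|\le4}(1+|\xi|)^{k+8}|\partial^\gamma\hat\phi(\xi)|.
$$
In particular, $\|K(t)\phi\|_{H^k(B)}\lesssim\jt^{-2}\|\phi\|_{H^{k+8}}$ for $\phi\in\cD$.
\end{Lemma}

\begin{proof}
Normalize the supremum to be $1$. For $x\in B$ and $|\gamma|\le k$, polar coordinates give
$$
\partial^\gamma K(t)\phi(x)=\sum_\pm\int_0^\infty r^2\int_{\mathbb S^2}e^{\pm it\omega_3}\Phi_\pm(r,x,\omega)\,d\omega\,dr,\qquad\|\Phi_\pm\|_{C^4(\mathbb S^2)}\lesssim(1+r)^{-4}.
$$
The symbol of $\QQ J$ is $y\mapsto\omega\,(y\cdot(\omega\times e_3))$, so $\Phi_\pm$ vanishes at $\omega=e_3$ and $\omega=-e_3$.

Let $\varphi(c)$ be the integral of $\Phi_\pm$ over the azimuthal angle on the circle $\{\omega_3=c\}$. Near each pole it is an even $C^4$ function of $|\omega_h|$, and therefore a $C^2$ function of $|\omega_h|^2=1-c^2$. Thus $\|\varphi\|_{C^2([-1,1])}\lesssim(1+r)^{-4}$ and $\varphi(1)=\varphi(-1)=0$. The inner integral equals $\int_{-1}^1e^{\pm itc}\varphi(c)\,dc$, and two integrations by parts bound it by $C\jt^{-2}(1+r)^{-4}$.
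\end{proof}

\subsection{Regularity results}

For $s\ge3$, the Leibniz rule and Sobolev's embedding give
\begin{equation}\label{prod}
\|fg\|_{H^k}\lesssim\|f\|_*\|g\|_{H^k}\quad(0\le k\le s),\qquad
\|[\partial^\gamma,f]g\|_{L^2}\lesssim\|f\|_*\|g\|_{H^{|\gamma|-1}}\quad(1\le|\gamma|\le s).
\end{equation}

\begin{Lemma}\label{ell}
Let $\rho\ge\underline\rho>0$, $\|\rho-1\|_{H^s}\le M$ and $0\le k\le s$. For $F,G\in H^k$, the system
$$
\rho A+\nabla p=F,\qquad\dv(A-G)=0
$$
has a unique solution $(A,\nabla p)\in H^k$, and $\|A\|_{H^k}\le C(\underline\rho,M,s)(\|F\|_{H^k}+\|G\|_{H^k})$.
\end{Lemma}

\begin{proof}
For $k=0$, apply the Lax-Milgram theorem to $A-G$ in the divergence-free fields of $L^2$. For $k\ge1$, apply $\partial^\gamma$, test with $\partial^\gamma(A-G)$, and use \eqref{prod} and induction. Difference quotients justify the computation.
\end{proof}

We turn to the resolvent problem associated with \eqref{lin}:
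\begin{equation}\label{res}
\rho_0(z+J)y+\nabla q=f,\qquad\dv y=0,\qquad \re z>0,\quad f\in\cD.
\end{equation}
We first allow a polynomial loss at the thresholds $z=\pm i$.

\begin{Lemma}\label{poly}
Problem \eqref{res} has a unique solution $(y,\nabla q)\in L^2$, and it belongs to $H^\infty$. With $\Lambda=\min\{1,|z-i|,|z+i|\}$, we have for every $k\ge0$
\begin{equation}\label{polyest}
\|(z+J)y\|_{H^k(B)}\lesssim\Lambda^{-3k-6}\|f\|_{H^{k+2}}.
\end{equation}
\end{Lemma}

\begin{proof}
In this proof we write $\rho=\rho_0$, $a=1/\rho_0$, $z=\eta+i\lambda$ and $f_j=\|f\|_{H^j}$.

\medskip\noindent\textbf{Step 1.} The estimate away from the spectrum.

Let $\delta$ be the distance from $z$ to the segment $[-i,i]$. For any field $Y$, the number $\int\rho JY\cdot\bar Y$ is imaginary, with modulus at most $\int\rho|Y|^2$. Hence
$$
\Big|\int\rho(z+J)Y\cdot\bar Y\,dx\Big|\ge\delta\int\rho|Y|^2dx.
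$$
The Lax-Milgram theorem gives existence and uniqueness. Differentiating \eqref{res} and testing with $\partial^\gamma\bar y$, we get $\delta\|y\|_{H^j}\lesssim f_j+(1+|z|)\|y\|_{H^{j-1}}$, where the last term is absent for $j=0$. Therefore
\begin{equation}\label{crude}
(1+|z|)\|y\|_{H^k}\lesssim\Big(\frac{1+|z|}{\delta}\Big)^{k+1}f_k.
\end{equation}
This implies \eqref{polyest} if $|\lambda|\ge1$ or $\eta\ge1$. Otherwise put $\kappa=1-\lambda^2$. Then $\delta=\eta$ and $\Lambda\le\kappa+\eta$. Let $c_k\in\,]0,1[$ be a small constant, fixed in Step 4. If $\eta\ge c_k\kappa^3$, then $\Lambda^3\lesssim\eta$, and \eqref{crude} again gives \eqref{polyest}. So we assume from now on that
\begin{equation}\label{regime}
|\lambda|<1,\qquad\eta\le c_k\kappa^3,
\end{equation}
and in particular $\Lambda\le2\kappa$.

\medskip\noindent\textbf{Step 2.} The estimate of the damping term.

Set
$$
X_j=\|y\|_{H^j(B)},\qquad X_{-1}=0,\qquad Z_j=\eta^{1/2}\|y\|_{H^j}.
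$$
For $|\gamma|=j$, let $U=a\,\partial^\gamma(\rho y)$ and $Q=\partial^\gamma q$. Then
\begin{equation}\label{UQ}
\rho(i\lambda+J)U+\nabla Q=G\stackrel{\rm def}{=}\partial^\gamma f-\eta\rho U,\qquad\dv U=D.
\end{equation}
Since $\dv(\rho y)=\nabla\log\rho\cdot\rho y$, we have $D=a\,[\partial^\gamma,\nabla\log\rho\,\cdot\,](\rho y)$. Thus $D$ and $U-\partial^\gamma y$ are supported in $B$, and
\begin{equation}\label{Dest}
\|D\|_{L^2}+\|U-\partial^\gamma y\|_{L^2}\lesssim X_{j-1}.
\end{equation}
Testing \eqref{UQ} with $\bar U$ and taking the real part, we get
$$
\eta\int\rho|U|^2dx=\re\int\partial^\gamma f\cdot\bar U\,dx+\re\int Q\bar D\,dx.
$$
For $j=0$ this gives $Z_0^2\lesssim f_0X_0$. For $j\ge1$, equation \eqref{res} gives $\|Q\|_{L^2(B)}\lesssim X_{j-1}+f_{j-1}$, and one integration by parts bounds the first integral by $Cf_{j+1}X_{j-1}$. Using \eqref{Dest} and induction on $j$, we obtain
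\begin{equation}\label{Z}
Z_0^2\lesssim f_0X_0,\qquad Z_j\lesssim X_{j-1}+f_{j+1}\quad(j\ge1).
\end{equation}

\medskip\noindent\textbf{Step 3.} The energy estimate in the vertical direction.

On horizontal vectors, $i\lambda+J$ has the inverse $\mathsf M=\kappa^{-1}(i\lambda-J)$. So \eqref{UQ} gives
\begin{equation}\label{Uh}
U_h=a\mathsf M(G_h-\nabla_hQ),
\end{equation}
together with the following evolution system in $x_3$:
\begin{equation}\label{x3}
\partial_3Q=-i\lambda\rho U_3+G_3,\qquad\partial_3U_3=\dv_h(a\mathsf M\nabla_hQ)+D-\dv_h(a\mathsf MG_h).
\end{equation}
Define $\lambda_0\in\,]0,1[$ by $\lambda_0^{-1}-1=\min a/\max a$, and put
$$
\mathsf N=I,\quad\vartheta=1\quad\text{if }|\lambda|\le\lambda_0;\qquad\qquad\mathsf N=I+i\lambda^{-1}J,\quad\vartheta=0\quad\text{if }|\lambda|>\lambda_0.
$$
The matrix $\mathsf N$ is Hermitian and uniformly bounded. Since $\dv_h(J\nabla_hQ)=0$, we have
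\begin{equation}\label{split}
\kappa\dv_h(a\mathsf M\nabla_hQ)=i\lambda\dv_h(a\mathsf N\nabla_hQ)-\vartheta\,\nabla_ha\cdot J\nabla_hQ.
\end{equation}
Consider
$$
E(x_3)=\int_{\R^2}\big(\rho|U_3|^2+\kappa^{-1}a\,\mathsf N\nabla_hQ\cdot\nabla_h\bar Q\big)\,dx_h.
$$
We claim that, uniformly in $\lambda$,
\begin{equation}\label{coer}
E(x_3)\approx\|U_3\|_{L^2(\R^2)}^2+\kappa^{-1}\|\nabla_hQ\|_{L^2(\R^2)}^2.
\end{equation}
Only the lower bound for $|\lambda|>\lambda_0$ needs a proof. In that case $\mathsf N$ has the eigenvalues $1\pm|\lambda|^{-1}$. The components of $\nabla_hQ$ along its eigenvectors are $(\partial_1\pm i\partial_2)Q/\sqrt2$, and by Plancherel's theorem these have the same norm in $L^2(\R^2)$. Hence
\begin{align*}
\int_{\R^2}a\,\mathsf N\nabla_hQ\cdot\nabla_h\bar Q\,dx_h&\ge\tfrac12\big(2\min a-(|\lambda|^{-1}-1)\max a\big)\|\nabla_hQ\|^2_{L^2(\R^2)}\\
&\ge\tfrac12(\min a)\|\nabla_hQ\|^2_{L^2(\R^2)},
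\end{align*}
which proves \eqref{coer}.

We now differentiate $E$ using \eqref{x3} and \eqref{split}. The term
$$
2\kappa^{-1}\re\int_{\R^2}i\lambda\rho\,\bar U_3\dv_h(a\mathsf N\nabla_hQ)\,dx_h
$$
appears twice, with opposite signs. What remains is
$$
E'=\int_{\R^2}\Big(\partial_3\rho\,|U_3|^2+\frac{\partial_3a}{\kappa}\,\mathsf N\nabla_hQ\cdot\nabla_h\bar Q-\frac{2\vartheta}{\kappa}\re\big(\rho\bar U_3\,\nabla_ha\cdot J\nabla_hQ\big)\Big)dx_h+\Sigma,
$$
where
$$
\Sigma=2\re\int_{\R^2}\Big(\rho\bar U_3\big(D-\dv_h(a\mathsf MG_h)\big)+\kappa^{-1}a\,\mathsf N\nabla_hQ\cdot\nabla_h\bar G_3\Big)dx_h.
$$
When $\vartheta=1$ we have $\kappa\ge1-\lambda_0^2$. So \eqref{coer} gives $E'\le C\,{\bf 1}_{\{|x_3|\le R_0\}}E+|\Sigma|$, with $C$ independent of $\lambda$. Since $E\in W^{1,1}(\R)$, it tends to zero as $x_3\to-\infty$, and Gronwall's inequality yields
\begin{equation}\label{gron}
\sup_{x_3}E\lesssim\int_\R|\Sigma|\,dx_3.
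\end{equation}

\medskip\noindent\textbf{Step 4.} The estimate of $X_k$.

We have
$$
|\Sigma|\lesssim\kappa^{-1}\big(\|D\|_{L^2(\R^2)}+\|G\|_{H^1(\R^2)}\big)\big(\|U_3\|_{L^2(\R^2)}+\|\nabla_hQ\|_{L^2(\R^2)}\big).
$$
For the contributions of $D$ and $\partial^\gamma f$, which are supported in $B$, we bound the last factor by $C(\sup E)^{1/2}$. For the contribution of $\eta\rho U$, we use the Cauchy-Schwarz inequality in $x_3$ and $\|\nabla Q\|_{L^2}\lesssim\|y\|_{H^j}+f_j$. This gives
$$
\int_\R|\Sigma|\,dx_3\lesssim\kappa^{-1}(X_{j-1}+f_{j+1})(\sup E)^{1/2}+\kappa^{-1}Z_{j+1}(Z_j+\eta^{1/2}f_j).
$$
By \eqref{Uh} and \eqref{coer},
$$
\|U\|_{L^2(B)}^2\lesssim\kappa^{-1}\sup E+\kappa^{-2}(f_j^2+\eta Z_j^2).
$$
Combining these bounds with \eqref{gron} and \eqref{Dest}, and summing over $|\gamma|=j$, we arrive at
$$
X_j^2\lesssim\kappa^{-3}\big(X_{j-1}^2+f_{j+1}^2+Z_{j+1}Z_j+\eta Z_{j+1}^2\big).
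$$
We insert $Z_{j+1}\lesssim X_j+f_{j+2}$ from \eqref{Z}. If $c_k$ in \eqref{regime} is small enough, the term $\kappa^{-3}\eta X_j^2$ is absorbed for all $j\le k$. Young's inequality then gives
$$
X_j\lesssim\kappa^{-3}(X_{j-1}+f_{j+2}+Z_j).
$$
By \eqref{Z}, it follows that $X_0\lesssim\kappa^{-6}f_2$ and that $X_j\lesssim\kappa^{-3}(X_{j-1}+f_{j+2})$ for $1\le j\le k$. Hence $X_k\lesssim\kappa^{-3k-6}f_{k+2}$, which proves \eqref{polyest}.
\end{proof}

We now remove the loss at the thresholds, at the price of more derivatives.

\begin{Proposition}\label{LAP}
For every $k\ge0$ there is $d$ such that the solution of \eqref{res} satisfies, uniformly in $\re z>0$,
$$
\|(z+J)y\|_{H^k(B)}\lesssim\|f\|_{H^d}.
$$
\end{Proposition}

\begin{proof}
By Lemma \ref{poly} and complex conjugation, it suffices to consider $|z-i|\le1$. Let $\mathcal R(z)=(z+\PP J)^{-1}\PP$ be the resolvent for constant density. Then
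\begin{equation}\label{zJR}
(z+J)\mathcal R(z)=\PP+\int_0^\infty e^{-zt}K(t)\,dt.
\end{equation}
Define the operator $V(z)=(\rho_0-1)(z+J)\mathcal R(z)$, which acts on $\cD$. For $F\in\cD$, the field $\mathcal R(z)F$ solves \eqref{res} with right-hand side $(I+V(z))F$. By \eqref{zJR} and Lemma \ref{loc}, $V$ extends continuously to $\re z\ge0$, and
\begin{equation}\label{hol}
\|(z+J)\mathcal R(z)F\|_{H^k(B)}\lesssim\|F\|_{H^{k+8}},\qquad\|(V(z)-V(i))F\|_{H^k}\lesssim|z-i|^{1/2}\|F\|_{H^{k+8}}.
\end{equation}

We compute $V(i)$. Let $\zeta=(1,-i,0)$, so that $\zeta\cdot(i+J)Y=0$ for every $Y\in\mathbb C^3$. Let $\Gamma$ be the Fourier multiplier with symbol
$$
Y\mapsto\frac{\zeta\cdot Y}{\zeta\cdot\xi}\,\xi.
$$
This symbol is $O(|\xi|/|\xi_h|)$, which is locally integrable. Hence $\|\Gamma F\|_{W^{k,\infty}}\lesssim\|F\|_{H^{k+4}}$ for $F\in\cD$. Moreover, $\Gamma\nabla q=\nabla q$ and $\Gamma(i+J)=0$.

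For $z=i+\eta$ and $Y=\mathcal R(z)F$, we apply $\Gamma$ to the equation $(z+J)Y+\nabla q=F$. This gives $\nabla q=\Gamma(F-\eta Y)$, so
$$
(z+J)\mathcal R(z)F=F-\Gamma F+\Gamma\,\eta\mathcal R(i+\eta)F.
$$
The symbol of $\eta\mathcal R(i+\eta)$ is uniformly bounded, and it tends to zero as $\eta\to0$ wherever $\xi_h\neq0$. By dominated convergence, the last term tends to zero in $W^{k,\infty}$. Therefore
$$
I+V(i)=\rho_0-(\rho_0-1)\Gamma.
$$
This operator has on $\cD$ the right inverse
$$
\mathcal If=\rho_0^{-1}f+(1-\rho_0^{-1})\Gamma f,\qquad\|\mathcal If\|_{H^k}\lesssim\|f\|_{H^{k+4}}.
$$
Indeed, $\zeta\cdot\Gamma f=\zeta\cdot f$ gives $\zeta\cdot\mathcal If=\zeta\cdot f$. Hence $\Gamma\mathcal If=\Gamma f$, and $(I+V(i))\mathcal If=f$.

Now put $\mathcal B=(V(i)-V(z))\mathcal I$, $n=6k+12$ and $F=\mathcal I\sum_{j<n}\mathcal B^jf$. Then $(I+V(z))F=f-\mathcal B^nf$. So $y-\mathcal R(z)F$ solves \eqref{res} with right-hand side $\mathcal B^nf$. By \eqref{hol},
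$$
\|F\|_{H^{k+8}}\lesssim\|f\|_{H^d},\qquad\|\mathcal B^nf\|_{H^{k+2}}\lesssim|z-i|^{3k+6}\|f\|_{H^d}.
$$
We conclude by applying \eqref{hol} to $\mathcal R(z)F$ and Lemma \ref{poly} to $y-\mathcal R(z)F$.
\end{proof}

\section{Local well-posedness of \eqref{E}}

We record the energy estimates in the form needed later. For a given density $\rho$, write
$$
|y|_k^2=\sum_{|\gamma|=k}\int_{\R^3}\rho\,|\partial^\gamma y|^2dx.
$$

\begin{Lemma}\label{en}
Let $s\ge3$ and $\dv u=0$. Assume that $\partial_t\rho+\ep u\cdot\nabla\rho=0$, $\rho\ge\underline\rho>0$ and $\|\rho-1\|_{H^s}\le M$. Suppose that
\begin{equation}\label{lins}
\partial_t\sigma+\ep u\cdot\nabla\sigma=g,\qquad\rho(Ly+\ep u\cdot\nabla y)+\nabla p=F,\qquad\dv y=0.
\end{equation}
Then, for $0\le k\le s$,
\begin{align}
\frac d{dt}\|\sigma\|_{H^k}&\le C\ep\|u\|_*\|\sigma\|_{H^k}+\|g\|_{H^k},\label{e1}\\
\frac d{dt}|y|_k+\beta|y|_k&\le C\big(\|y\|_{H^{k-1}}+\ep\|u\|_*\|y\|_{H^k}+\|F\|_{H^k}\big).\label{e2}
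\end{align}
Here $C=C(\underline\rho,M,s)$, and the term $\|y\|_{H^{k-1}}$ is absent for $k=0$.
\end{Lemma}

\begin{proof}
Estimate \eqref{e1} follows from \eqref{prod}. For \eqref{e2}, put $A=Ly+\ep u\cdot\nabla y$. The field $A-Jy-\ep u\cdot\nabla y=(\partial_t+\beta)y$ is divergence free. So, for $k\ge1$, Lemma \ref{ell} gives
$$
\|A\|_{H^{k-1}}\le C\big(\|y\|_{H^{k-1}}+\ep\|u\|_*\|y\|_{H^k}+\|F\|_{H^{k-1}}\big).
$$
For $|\gamma|=k$ we have
$$
\rho(L+\ep u\cdot\nabla)\partial^\gamma y+\nabla\partial^\gamma p=\partial^\gamma F-[\partial^\gamma,\rho]A-\ep\rho\,[\partial^\gamma,u]\cdot\nabla y.
$$
We test with $\partial^\gamma y$, use the equation for $\rho$ and the skew-symmetry of $J$, and apply \eqref{prod}. At the top order, the computation is justified by the usual Friedrichs mollification.
\end{proof}

\begin{Proposition}\label{LWP}
Assume \eqref{H} and let $s\ge3$. System \eqref{Es} has a unique maximal solution with $(\rho-1,u)\in C([0,T^*[\,;H^s)$ and $\nabla\pi\in C([0,T^*[\,;H^{s-1})$. It satisfies $\min\rho_0\le\rho\le\max\rho_0$. If $T^*<\infty$, then $\|(\rho-1,u)\|_{H^s}$ is unbounded on $[0,T^*[$.
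\end{Proposition}

\begin{proof}
Without the zero-order terms $Ju$ and $\beta u$, this is the classical local theory in $H^s$; see \cite{Da}. These terms do not affect the construction. One transports $\rho^{n+1}$ by $\ep u^n$, and defines $u^{n+1}$ by the linear system for $y$ in \eqref{lins}, with coefficients $(\rho^{n+1},u^n)$ and $F=0$. Lemma \ref{en} bounds the iterates in $H^s$ on a time interval that depends only on $\min\rho_0$ and the $H^s$ norm of the data. It follows from Lemma \ref{ell} that their accelerations are bounded in $H^{s-1}\subset L^\infty$. The case $k=0$ of Lemma \ref{en}, applied to differences, then gives convergence in $L^2$ and uniqueness. The form of the existence time gives the continuation criterion.
\end{proof}

\section{Long-time well-posedness of \eqref{E}}

Fix $s\ge3$ and put $m=4s+16$. We decompose the solution of \eqref{Es} as
\begin{equation}\label{dec}
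u=v+w,\qquad\rho=\theta+\sigma,\qquad v=\sum_{j=0}^m\ep^jv_j,\qquad\theta=\sum_{j=0}^m\ep^j\theta_j.
\end{equation}
Here $\theta_0=\rho_0$, and $v_0$ solves \eqref{lin}. For $j\ge1$, the functions $\theta_j$ and $v_j$ vanish at $t=0$ and solve
\begin{equation}\label{hier}
\left\{\begin{array}{l}
\displaystyle\partial_t\theta_j=-\sum_{i+l=j-1}v_i\cdot\nabla\theta_l,\\[3mm]
\displaystyle\rho_0Lv_j+\nabla p_j=-\sum_{i=1}^j\theta_iLv_{j-i}-\sum_{i+l+n=j-1}\theta_i\,v_l\cdot\nabla v_n,\qquad\dv v_j=0.
\end{array}\right.
\end{equation}
By induction, $\theta_j$ is supported in $\{|x|\le R_0\}$ for every $j\ge1$. Note also that $(\sigma,w)|_{t=0}=0$.

\medskip\noindent\textbf{Strategy of the proof of Theorem \ref{T1}:} We show that $T^*>T$ by a continuity argument, based on the following statement.

\begin{Proposition}\label{boot}
There is $\ep_0>0$, depending only on $s$, $\rho_0$ and $u_0$, with the following property. Let $\ep\le\ep_0$, $t_1\le T$ and $t_1<T^*$. If
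\begin{equation}\label{hyp}
\sup_{[0,t_1]}\|(\sigma,w)\|_{H^s}\le2\ep^3,
\end{equation}
then $\sup_{[0,t_1]}\|(\sigma,w)\|_{H^s}\le\ep^3$.
\end{Proposition}

The estimates needed for its proof are collected in Lemmas \ref{inv}--\ref{app}.

\subsection{The time-decay estimates for the linear system}

Consider
\begin{equation}\label{fr}
\rho_0Ly+\nabla p=F+f,\qquad\dv y=0,\qquad y|_{t=0}=y_0,
\end{equation}
where $y_0\in H^\infty$ is divergence free, $F\in C([0,T];H^\infty)$ and $f\in C([0,T];\cD)$. By Lemma \ref{ell}, this is a linear ordinary differential equation in each $H^k$. So it has a unique solution $y\in C^1([0,T];H^\infty)$.

Set $S_\beta(t)=e^{-\beta t}S(t)$ and $K_\beta(t)=e^{-\beta t}K(t)$. Then
\begin{equation}\label{Ly}
L(S_\beta y_0+S_\beta*H)=K_\beta y_0+\PP H+K_\beta*H.
\end{equation}
For $H\in C([0,T];\cD)$ we define
$$
\mathcal VH=(\rho_0-1)(\PP H+K_\beta*H).
$$

\begin{Lemma}\label{inv}
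For every $k\ge0$ and $H\in C([0,T];\cD)$,
$$
\|H\|_{L^2_TH^k}\lesssim\|(I+\mathcal V)H\|_{L^2_TH^d}.
$$
\end{Lemma}

\begin{proof}
The field $y=S_\beta*H$ solves \eqref{fr} with $y_0=0$, $F=0$ and $f=(I+\mathcal V)H$. We extend $f$ by zero for $t>T$, and continue $y$ as the solution of \eqref{fr}. By the energy identity, $y$ stays bounded in $L^2$. For $\eta>0$, its Laplace transform at $\eta+i\lambda$ solves \eqref{res} with $z=\beta+\eta+i\lambda$. Proposition \ref{LAP} and Plancherel's theorem give
$$
\|e^{-\eta t}Ly\|_{L^2(\R^+;H^k(B))}\lesssim\|f\|_{L^2_TH^d}.
$$
We let $\eta\to0$ and use $H=f-(\rho_0-1)Ly$.
\end{proof}

We measure solutions in the norms
$$
\|y\|_{\cY^k}=\|y\|_{L^\infty_TH^k}+\|y\|_{L^2_TW^{k,\infty}}+\|Ly\|_{L^2_TH^k(B)}.
$$

\begin{Lemma}\label{gen}
For every $k\ge0$, the solution of \eqref{fr} with $y_0=0$ satisfies
$$
\|y\|_{\cY^k}\lesssim\ell^2\big(\|F\|_{L^1_TH^d}+\|F\|_{L^2_TH^d}+\|f\|_{L^2_TH^d}\big).
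$$
\end{Lemma}

\begin{proof}
Let $h=f-(\rho_0-1)Ly$. Then $Ly+\nabla p=F+h$. Hence $y=S_\beta*F+S_\beta*h$, and
$$
(I+\mathcal V)h=f-(\rho_0-1)L(S_\beta*F).
$$
By \eqref{d2}, \eqref{Ly} and Minkowski's inequality, for every $k$,
$$
\|S_\beta*F\|_{\cY^k}\lesssim\ell^{1/2}\|F\|_{L^1_TH^{k+2}}+\|F\|_{L^2_TH^k}.
$$
Since $h$ takes values in $\cD$, we also have
$$
\|S_\beta*h\|_{\cY^k}\lesssim\ell\,\|h\|_{L^2_TH^{k+8}}.
$$
Here we used \eqref{d3} for the first part of the norm, \eqref{d1} and Young's inequality for the second part, and \eqref{Ly} with Lemma \ref{loc} for the third. It remains to bound $h$ by Lemma \ref{inv}.
\end{proof}

The leading term satisfies better estimates, because $u_0$ is localized.

\begin{Lemma}\label{lead}
For every $k\ge0$, the solution of \eqref{lin} satisfies
$$
\|v_0\|_{\cY^k}+\|\jt^{3/4}Lv_0\|_{L^2_TH^k(B)}\lesssim1,\qquad\|v_0\|_{L^1_TW^{k,\infty}}\lesssim\ell.
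$$
\end{Lemma}

\begin{proof}
Let $h=-(\rho_0-1)Lv_0$. As before,
\begin{equation}\label{duh}
v_0=S_\beta u_0+S_\beta*h,\qquad(I+\mathcal V)h=f\stackrel{\rm def}{=}-(\rho_0-1)K_\beta u_0.
\end{equation}
By Lemma \ref{loc}, $\|f(t)\|_{H^k}\lesssim\jt^{-2}$ for every $k$. So Lemma \ref{inv} gives $\|h\|_{L^2_TH^k}\lesssim1$ for every $k$. Next,
$$
(I+\mathcal V)(\jt^{3/4}h)=\jt^{3/4}f+(\rho_0-1)\int_0^t\big(\langle\tau\rangle^{3/4}-\jt^{3/4}\big)K_\beta(t-\tau)h(\tau)\,d\tau.
$$
We have $|\langle\tau\rangle^{3/4}-\jt^{3/4}|\le|t-\tau|^{3/4}$, and $t^{3/4}\jt^{-2}$ is integrable on $\R^+$. By Lemma \ref{loc} and Young's inequality, the right-hand side is bounded in every $L^2_TH^k$. A second application of Lemma \ref{inv}, followed by the Cauchy-Schwarz inequality, gives
$$
\|h\|_{L^1_TH^k}\lesssim\|\jt^{3/4}h\|_{L^2_TH^k}\lesssim1.
$$
It now follows from \eqref{duh} that $\|v_0\|_{L^\infty_TH^k}\lesssim1$. By \eqref{d1},
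$$
\|v_0(t)\|_{W^{k,\infty}}\lesssim\jt^{-1}+\int_0^t\langle t-\tau\rangle^{-1}\|h(\tau)\|_{H^{k+4}}\,d\tau,
$$
which gives the bounds in $L^2_TW^{k,\infty}$ and $L^1_TW^{k,\infty}$. The weighted bound on $Lv_0$ follows from \eqref{Ly}, Lemma \ref{loc} and $\jt\le\langle t-\tau\rangle\langle\tau\rangle$.
\end{proof}

\subsection{The \emph{a priori} estimates for $(\theta,v)$}

We define the acceleration of the approximate solution and the two residuals by
$$
A=Lv+\ep v\cdot\nabla v,\qquad r_1=\partial_t\theta+\ep v\cdot\nabla\theta,\qquad r_2=\theta A+\nabla\sum_{j=0}^m\ep^jp_j.
$$

\begin{Lemma}\label{app}
Let $\mathfrak a(t)=\|A(t)\|_{W^{s,\infty}(B)}$. For every $k\ge0$,
\begin{gather}
\|\theta-\rho_0\|_{L^\infty_TH^k}\lesssim\ep\ell,\qquad\|v-v_0\|_{\cY^k}\lesssim\ep\ell^3,\qquad\|v\|_{L^1_TW^{k,\infty}}\lesssim\ell,\label{a1}\\
\int_0^T\mathfrak a\,dt\lesssim1,\qquad\ep\int_0^Tt\,\mathfrak a\,dt\lesssim\ell^{-3/2},\label{a2}\\
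\|(r_1,r_2)\|_{L^1_TH^k}\lesssim\ep^{m/3}.\label{a3}
\end{gather}
\end{Lemma}

\begin{proof}
\textbf{Step 1.} The estimates of $\theta_j$ and $v_j$.

By Lemma \ref{lead}, $\|\theta_1\|_{L^\infty_TH^k}\lesssim\ell$. The equation for $v_1$ is \eqref{fr} with $f=-\theta_1Lv_0$ and $F=-\rho_0v_0\cdot\nabla v_0$. For every $k$, we have $\|f\|_{L^2_TH^k}\lesssim\ell$ and $\|F\|_{L^1_TH^k}+\|F\|_{L^2_TH^k}\lesssim\ell$. So Lemma \ref{gen} gives $\|v_1\|_{\cY^k}\lesssim\ell^3$.

We claim that for every $j\ge1$ there is $N_j$ such that, for every $k$,
\begin{equation}\label{ind}
\|\theta_j\|_{L^\infty_TH^k}+\|v_j\|_{\cY^k}\lesssim T^{(j-1)/2}\ell^{N_j}.
\end{equation}
Suppose that this holds for all smaller indices. In what follows, $N$ denotes a constant depending only on the indices involved. By the Cauchy-Schwarz inequality in time, and by Lemma \ref{lead} when $i=0$, we have for $0\le i<j$
\begin{equation}\label{ind2}
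\|\theta_i\|_{L^\infty_TW^{k,\infty}}+\|\nabla\theta_i\|_{L^\infty_TH^k}+\|v_i\|_{\cY^k}+\|v_i\|_{L^1_TW^{k,\infty}}\lesssim T^{i/2}\ell^{N}.
\end{equation}
Placing $v_i$ in $L^1_TW^{k,\infty}$ and $\nabla\theta_l$ in $L^\infty_TH^k$, we get
$$
\|v_i\cdot\nabla\theta_l\|_{L^1_TH^k}\lesssim T^{(i+l)/2}\ell^N.
$$
This proves \eqref{ind} for $\theta_j$. In the same way,
\begin{align*}
\|\theta_iLv_l\|_{L^2_TH^k}&\lesssim T^{(i+l-1)/2}\ell^N\qquad(i\ge1),\\
\|\theta_i\,v_l\cdot\nabla v_n\|_{L^1_TH^k\cap L^2_TH^k}&\lesssim T^{(i+l+n)/2}\ell^N.
\end{align*}
We apply Lemma \ref{gen} to \eqref{hier}, taking the first sum on the right-hand side as $f$ and the second as $F$. This proves \eqref{ind} for $v_j$. Consequently \eqref{ind2} holds for all $i\le m$.

\medskip\noindent\textbf{Step 2.} The estimates of $\theta$, $v$ and $A$.

Since $\ep T^{1/2}\le\ep^{1/3}$, estimate \eqref{a1} follows from Step 1. For \eqref{a2}, we write
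$$
A=Lv_0+L(v-v_0)+\ep v\cdot\nabla v
$$
and use $H^{s+2}(B)\subset W^{s,\infty}(B)$. Lemma \ref{lead}, \eqref{a1} and the Cauchy-Schwarz inequality give
\begin{align*}
\int_0^T\mathfrak a\,dt&\lesssim1+\ep\ell^3T^{1/2}+\ep\ell,\\
\ep\int_0^Tt\,\mathfrak a\,dt&\lesssim\ep T^{3/4}+\ep^2\ell^3T^{3/2}+\ep^2\ell T=\ell^{-9/4}+\ell^{-3/2}+\ep^{2/3}\ell^{-2}.
\end{align*}
This proves \eqref{a2}.

\medskip\noindent\textbf{Step 3.} The estimates of the residuals.

By \eqref{lin} and \eqref{hier}, with all indices between $0$ and $m$,
$$
r_1=\sum_{i+l\ge m}\ep^{i+l+1}v_i\cdot\nabla\theta_l,\qquad
r_2=\sum_{i+l>m}\ep^{i+l}\theta_iLv_l+\sum_{i+l+n\ge m}\ep^{i+l+n+1}\theta_i\,v_l\cdot\nabla v_n.
$$
In the first sum of $r_2$ we necessarily have $i\ge1$. By the product estimates of Step 1, a term that carries the factor $\ep^j$ is bounded in $L^1_TH^k$ by $C(\ep T^{1/2})^j\ell^N\le C\ep^{j/3}\ell^N$. Since $j\ge m+1$, this proves \eqref{a3}.
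\end{proof}

\subsection{The $L^1([0,T];L^\infty(\R^3))$ estimate for $\nabla u$ and the estimate of $(\sigma,w)$}

\begin{proof}[Proof of Proposition \ref{boot}]
By \eqref{hyp} and \eqref{a1},
\begin{equation}\label{lip}
\ep\int_0^{t_1}\|u\|_{W^{1,\infty}}\,dt\lesssim\int_0^{t_1}\mathfrak b\,dt\lesssim\ep\ell+\ep^4T\lesssim\ep\ell,\qquad\mathfrak b\stackrel{\rm def}{=}\ep\big(\|v\|_{W^{s+1,\infty}}+\|w\|_{H^s}\big).
\end{equation}
So, for small $\ep$, no fluid particle moves by more than $1$. Hence $\rho-1$ and $\sigma$ are supported in $\{|x|\le R_0+1\}\subset B$. We also have $\rho\ge\min\rho_0$ and
$$
\|\rho-1\|_{H^s}\le M\stackrel{\rm def}{=}\|\rho_0-1\|_{H^s}+1.
$$
Thus the constants in Lemma \ref{en} do not depend on $\ep$.

The errors satisfy
\begin{equation}\label{err}
\left\{\begin{array}{l}
\partial_t\sigma+\ep u\cdot\nabla\sigma=-\ep w\cdot\nabla\theta-r_1,\\
\rho(Lw+\ep u\cdot\nabla w)+\nabla\pi_w=-\sigma A-\ep\rho\,w\cdot\nabla v-r_2,\\
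\dv w=0,\qquad(\sigma,w)|_{t=0}=0.
\end{array}\right.
\end{equation}
Let $W_k=\sup_{[0,t_1]}\|w\|_{H^k}$ for $0\le k\le s$, and let $W_{-1}=0$. We have $\ep\|u\|_*\le\mathfrak b$ and $\|\nabla\theta\|_{W^{s,\infty}}\lesssim1$. So \eqref{e1}, Gronwall's inequality, \eqref{lip} and \eqref{a3} give
\begin{equation}\label{sig}
\|\sigma(t)\|_{H^k}\lesssim\ep t\,W_k+\ep^{m/3},\qquad0\le t\le t_1.
\end{equation}
Since $\sigma$ is supported in $B$,
$$
\|\sigma A\|_{H^k}\lesssim\mathfrak a\,\|\sigma\|_{H^k},\qquad\ep\|\rho\,w\cdot\nabla v\|_{H^k}\lesssim\mathfrak b\,W_k.
$$
We apply \eqref{e2} to $w$ at each order up to $k$, integrate in time and insert \eqref{sig}. This gives
$$
W_k\lesssim TW_{k-1}+\Big(\int_0^{t_1}\mathfrak b\,dt+\ep\int_0^Tt\,\mathfrak a\,dt\Big)W_k+\Big(1+\int_0^T\mathfrak a\,dt\Big)\ep^{m/3}.
$$
By \eqref{lip} and \eqref{a2}, the coefficient of $W_k$ on the right-hand side is $O(\ell^{-3/2})$. For small $\ep$ this term is absorbed, and we get
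$$
W_k\lesssim TW_{k-1}+\ep^{m/3}.
$$
By induction, $W_s\lesssim T^s\ep^{m/3}$. Together with \eqref{sig}, $T\le\ep^{-4/3}$ and $m=4s+16$, this yields
$$
\sup_{[0,t_1]}\|(\sigma,w)\|_{H^s}\le CT^{s+1}\ep^{m/3}\le C\ep^4.
$$
The right-hand side is at most $\ep^3$ once $\ep_0$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $\ep\le\ep_0$. The function $\|(\sigma,w)\|_{H^s}$ is continuous and vanishes at $t=0$. By Proposition \ref{boot}, it is at most $\ep^3$ on $[0,T]\cap[0,T^*[$. By Lemmas \ref{lead} and \ref{app}, $(\rho-1,u)$ is then bounded in $H^s$ on this interval. Proposition \ref{LWP} gives $T^*>T$. Moreover, by \eqref{dec}, \eqref{a1} and \eqref{lip},
\begin{gather*}
\|u\|_{L^\infty_TH^s}\lesssim1,\qquad\|u-v_0\|_{L^\infty_TH^s}\lesssim\ep\ell^3,\\
\ep\|u\|_{L^1_TW^{1,\infty}}+\|\rho-\rho_0\|_{L^\infty_TH^s}\lesssim\ep\ell.
\end{gather*}
In the original time variable, the interval $[0,T]$ becomes $[0,\ep T]=[0,T_\Omega]$, and $v_0$ becomes $u_{\rm lin}$. The above bounds are then \eqref{B1} and \eqref{B2}. \qed

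\subsection{Proof of Theorem \ref{T2}}

The assumption on $\alpha$ gives $\beta T\ge\ell^2$ and $\ep^{4/3}\le\beta\le\ep$. By the energy identity,
$$
\|u(T)\|_{L^2}\lesssim e^{-\beta T}\le e^{-\ell^2}.
$$
Theorem \ref{T1}, applied with $s+1$ in place of $s$, bounds $u(T)$ in $H^{s+1}$. By interpolation,
$$
\|u(T)\|_{H^s}\lesssim e^{-\ell^2/(s+1)},
$$
which is smaller than any power of $\ep$ as $\ep\to0$.

Let $M=\|\rho_0-1\|_{H^s}+1$ as above. Consider the largest subinterval of $[T,T^*[$ that starts at $T$ and on which
\begin{equation}\label{hyp2}
\|\rho-1\|_{H^s}\le M,\qquad\|u\|_{H^s}\le\ep^2.
\end{equation}
Both inequalities are strict at $t=T$. For a small constant $c>0$, put
$$
\mathcal N=\sum_{k=0}^s(c\beta)^k|u|_k.
$$
Then $(c\beta)^k\|u\|_{H^k}\lesssim\mathcal N$ for $k\le s$, with a constant independent of $c$. So \eqref{e2}, with $y=u$ and $F=0$, gives
$$
\frac{d\mathcal N}{dt}+\beta\mathcal N\le C(c\beta+\ep^3)\mathcal N\le\frac\beta2\,\mathcal N,
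$$
if we choose first $c$ and then $\ep$ small. Hence, for small $\ep$,
$$
\|u(t)\|_{H^s}\le C\beta^{-s}e^{-\ell^2/(s+1)}e^{-\beta(t-T)/2}\le\ep^3e^{-\beta(t-T)/2}.
$$
In particular, the integral of $\ep\|u\|_{H^s}$ over this interval is at most $2\ep^4/\beta\le\ep^2$.

We now apply \eqref{e1} to $\rho-\rho_0$, with $g=-\ep u\cdot\nabla\rho_0$. This gives $\|\rho-\rho_0\|_{H^s}\lesssim\ep\ell$ on the same interval. Both inequalities in \eqref{hyp2} are thus improved, so they hold on all of $[T,T^*[$. By Proposition \ref{LWP}, $T^*=\infty$. The bounds just obtained extend \eqref{B1} to all times. \qed

\begin{thebibliography}{00}
\bibitem{BMN} A. Babin, A. Mahalov, B. Nicolaenko, Regularity and integrability of 3D Euler and Navier-Stokes equations for rotating fluids. Asymptot. Anal. 15 (1997) 103--150.
\bibitem{BV} H. Beir\~ao da Veiga, A. Valli, Existence of $C^\infty$ solutions of the Euler equations for nonhomogeneous fluids. Comm. Partial Differential Equations 5 (1980) 95--107.
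\bibitem{BF1} M. Bravin, F. Fanelli, Fast rotating non-homogeneous fluids in thin domains and the Ekman pumping effect. arXiv:2205.14524.
\bibitem{BF2} M. Bravin, F. Fanelli, Global existence for non-homogeneous incompressible inviscid fluids in presence of Ekman pumping. Preprint (2025).
\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, Mathematical Geophysics. Oxford University Press, Oxford (2006).
\bibitem{Da} R. Danchin, On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework. J. Differ. Equ. 248 (2010) 2130--2170.
\bibitem{Du} A. Dutrifoy, Examples of dispersive effects in non-viscous rotating fluids. J. Math. Pures Appl. 84 (2005) 331--356.
\bibitem{FG} F. Fanelli, I. Gallagher, Asymptotics of fast rotating density-dependent incompressible fluids in two space dimensions. Rev. Mat. Iberoam. 35 (2019) 1763--1807.
\bibitem{FW} M. Fujii, K. Watanabe, Compressible Navier-Stokes-Coriolis system in critical Besov spaces. arXiv:2411.02191.
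\bibitem{Gr} H. P. Greenspan, The Theory of Rotating Fluids. Cambridge University Press, Cambridge (1968).
\bibitem{Gu} O. Gu\`es, D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires. Asymptot. Anal. 6 (1993) 241--269.
\bibitem{GPW} Y. Guo, B. Pausader, K. Widmayer, Global axisymmetric Euler flows with rotation. Invent. Math. 231 (2023) 169--262.
\bibitem{KLT} Y. Koh, S. Lee, R. Takada, Strichartz estimates for the Euler equations in the rotational framework. J. Differ. Equ. 256 (2014) 707--744.
\bibitem{MS} G. M\'etivier, S. Schochet, The incompressible limit of the non-isentropic Euler equations. Arch. Ration. Mech. Anal. 158 (2001) 61--90.
\bibitem{NW} D. Niu, L. Wang, Global well-posedness of 3D inhomogenous incompressible Navier-Stokes equations with density-dependent viscosity. arXiv preprint (January 2024).
\bibitem{RT} X. Ren, G. Tian, Global solutions to the Euler-Coriolis system. arXiv preprint (2024).
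\bibitem{RS} I. Rodnianski, W. Schlag, Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials. Invent. Math. 155 (2004) 451--513.
\bibitem{Sb} G. Sbaiz, Fast rotation limit for the 2-D non-homogeneous incompressible Euler equations. arXiv:2106.13699.
\end{thebibliography}
\end{document}
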